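# Disjointness of nilflows from horospherical flows with a quasi-polynomial exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz proved that a polynomially equidistributed horospherical orbit is uncorrelated with nilcharacters on a $d$-dimensional nilmanifold. His power saving has an exponent that is exponentially small in $d$. We obtain the exponent $\exp(-O(\log^2 d))$ for every nilmanifold and every Lipschitz weight. When the derived length is bounded we obtain $d^{-O(1)}$, whatever the step. For horocycle sums twisted by a polynomial phase of degree $k$ we save $T^{-c/k^4}$. For fixed step the exponent can be taken of order $1/d$, and Heisenberg nilflows show that this order is sharp.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected semisimple linear Lie group, $\Gamma$ a lattice, $X=G/\Gamma$, and $\mu$ the invariant probability measure. Put $\kappa=\dim G$. All Lie groups carry right-invariant Riemannian metrics, and their quotients carry the induced metrics. We write
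$$\|f\|=\|f\|_\infty+\operatorname{Lip}f,\qquad \mathbb E_{n<T}=\frac1T\sum_{n=0}^{T-1},\qquad e(t)=e^{2\pi it}.$$

Fix a one-parameter unipotent subgroup $(u_t)$ of $G$, and put $u=u_1$. We assume that it is polynomially mixing: for some $0<\beta\le1/2$ and all bounded Lipschitz $f_1,f_2$,
$$\Big|\int f_1(u_tx)f_2(x)\,d\mu-\int f_1\,d\mu\int f_2\,d\mu\Big|\ll(1+|t|)^{-\beta}\|f_1\|\|f_2\|.\tag{M}$$
This is the mixing input of [Ka], restricted to one subgroup. The Lipschitz form follows from the Sobolev form by smoothing (§1.5). Condition (M) holds for every nontrivial $(u_t)$ if $G$ has no compact factors and $\Gamma$ is irreducible [KM, KS].

Let $H\supseteq(u_t)$ be the expanding horospherical subgroup of a diagonalizable flow $(g_t)$. Let $B_1$ be its unit ball and $B_R=g_{\log R}B_1g_{-\log R}$. Following [Ka], call $x\in X$ *polynomially equidistributed* if, for some $\gamma_0>0$ and $K_0$,
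$$\Big|\frac1{|B_R|}\int_{B_R}F(hx)\,dh-\int F\,d\mu\Big|\ll|B_R|^{-\gamma_0}\|F\|_{C^{K_0}}\qquad(R\ge1).\tag{E}$$

A *nilmanifold* is $Y=N/\Lambda$, where $N$ is a connected, simply connected nilpotent Lie group and $\Lambda$ is a lattice. We write $d$ for the dimension of $N$, $s$ for its step, and $\ell$ for its **derived length**. The $j$-th derived subgroup lies in the $2^j$-th term of the lower central series, so
$$\ell\le1+\log_2s,\qquad s\le d.\tag{1}$$

### 1.2. Previous results

For twists by linear characters, a power saving is due to Venkatesh [Ve] for horocycle flows and to McAdam [Mc] for abelian horospherical groups. Flaminio, Forni and Tanis [FFT] obtained the exponent $1/6$, up to a logarithm, for horocycle flows on compact surfaces and a fixed nonzero frequency.

For general nilflows, the best result I know is the main theorem of Katz [Ka]. For $x$ satisfying (E), a smooth $f$ of mean zero and a nilcharacter $\psi$, it bounds the average of $f(hx)\psi(hy)$ over $B_R$ by $O(|B_R|^{-\gamma})$ whenever
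$$\gamma<\Big(\frac1{2\dim H+2}\cdot\frac{2M}{2M+1}\Big)^{d}\gamma_1.$$
Here $M$ is a Sobolev order, and $\gamma_1\le\gamma_0$ depends on the rates of mixing and equidistribution. This exponent is at most $4^{-d}\gamma_0$. The loss comes from iterated van der Corput differencing, as in Weyl's inequality. Differencing also underlies the qualitative uniform Wiener–Wintner theorem of Eisner and Zorin-Kranich [EZ].

For a nil-orbit on its own, savings polynomial in the step are known for Weyl sums, by Vinogradov's method (see [BDG]), and for special classes of Diophantine nilflows [FF, Ki]. Leng [Le] refined the Green–Tao equidistribution theorem [GT] to exponents polynomial in the dimension at fixed step. These results do not concern correlations with semisimple flows.

### 1.3. New results

**Theorem A.** *Assume (M), and let $x$ satisfy (E). There is a constant $C$, independent of the nilmanifold, with the following property. Let $Y=N/\Lambda$ have dimension $d\ge1$, step $s$ and derived length $\ell$. Let $\iota:H\to N$ be a continuous homomorphism. Then for all $y\in Y$, all Lipschitz $\psi$ on $Y$, all bounded Lipschitz $f$ with $\int f\,d\mu=0$, and all $R\geq 1$,*
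$$\Big|\frac1{|B_R|}\int_{B_R}f(hx)\,\psi(\iota(h)y)\,dh\Big|\ll|B_R|^{-\gamma}\|f\|\|\psi\|,$$
*where*
$$\gamma=\max\Big\{\frac1{(Cd^4s^3)^{\ell}},\ \frac1{C^{s}d}\Big\}.$$
*The implied constant does not depend on $y,\psi,f,R$.*

The first term of the maximum is the main point. By (1), it gives
$$\gamma\ge\exp\big(-C'\log^2(2d)\big)\quad\text{for every nilmanifold of dimension }d.$$
For metabelian groups of arbitrary step it gives $\gamma\gg d^{-14}$. The second term comes from the classical differencing argument, organized by step instead of dimension.

Theorem A follows from a maximal inequality that uses only (M). Call $f$ *admissible* if it is real, $\|f\|\le1$ and $\int f\,d\mu=0$. For a family $\mathcal W$ of sequences bounded by $1$, put
$$W_T(x)=\sup_{w\in\mathcal W}\big|\mathbb E_{n<T}\,w(n)f(u^nx)\big|.$$

A map $S:Y\to Y$ is *affine of order $k\ge1$* if there is an automorphism $\alpha$ of $N$ such that
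$$S(gy)=\alpha(g)S(y)\quad(g\in N,\ y\in Y),\qquad(d\alpha-I)^{k+1}=0.$$
Translations are affine of order $s$.

A *filtration of degree $k$* is a chain $N=N_0=N_1\supseteq\dots\supseteq N_{k+1}=\{1\}$ of closed connected rational subgroups with $[N_i,N_j]\subseteq N_{i+j}$. Its *polynomial sequences* are the maps $p(n)=p_0p_1^{\binom n1}\cdots p_k^{\binom nk}$ with $p_i\in N_i$.

**Theorem B.** *Assume (M). There is $C=C(\beta,\kappa)$ such that*
$$\int_XW_T\,d\mu\ll T^{-\delta}$$
*in each of the following cases. The bound is uniform in $T$, in admissible $f$, and in $\psi$ with $\|\psi\|\le1$.*

1. *$\mathcal W=\{(\psi(S^ny))_n:y\in Y\}$, with $S$ affine of order $k$, and $\delta=(Cd^4k^3)^{-\ell}$.*
2. *$\mathcal W=\{(\psi(p(n)\Lambda))_n\}$, with $p$ ranging over all polynomial sequences of a filtration of degree $k\geq 1$, and $\delta=\max\{(Cd^4k^7)^{-\ell},\,C^{-k}d^{-1}\}$.*
3. *$\mathcal W=\{(e(P(n)))_n:P\in\mathbb R[n],\ \deg P\le k\}$, with $k\ge 1$, and $\delta=1/(Ck^4)$.*

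By Lemma 4.1 below, these bounds transfer to any unipotent orbit segment that equidistributes at a polynomial rate. The orbit may be discrete and need not be horospherical. Here is an example.

**Corollary C.** *Let $X$ be a compact quotient of $\mathrm{SL}_2(\mathbb R)$. There is $c=c(X,u)>0$ such that for every $k\ge1$, every real polynomial $P$ of degree at most $k$, every $x\in X$ and every admissible $f$,*
$$\Big|\sum_{n<T}e(P(n))f(u^nx)\Big|\ll_kT^{1-c/k^4}.$$

Some polynomial loss in $d$ is unavoidable in Theorem A, even for Katz's nilcharacters, which are Lipschitz functions transforming by a character under the centre.

**Theorem D.** *Let $N$ be the Heisenberg group of dimension $d$, with its standard lattice. There is a one-parameter subgroup $(v_t)$ of $N$ with the following property. Suppose $f\ne0$ is admissible, the orbit $(u_tx)$ is equidistributed, and $\gamma>1/(d-2)$. Then for some nilcharacter $\psi$,*
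$$\limsup_{R\to\infty}R^{\gamma}\Big|\frac1{2R}\int_{-R}^Rf(u_tx)\psi(v_t\Lambda)\,dt\Big|=\infty.$$

Thus, for horocycle flows against Heisenberg nilflows, the optimal exponent has order exactly $1/d$.

I do not know whether an exponent $d^{-O(1)}$ holds without a bound on the derived length. The constants are not optimized, and no numerical improvement is claimed in small dimensions.

### 1.4. Method

Differencing removes one central layer of $N$ at a time. We instead remove an entire abelian normal subgroup $A$.

We raise the correlation to a power $r$. Along an $A$-orbit, a product of $r$ character values depends only on the sum of the $r$ points. The number of resulting weight sequences therefore does not grow with $r$. This use of a high moment is in the spirit of Vinogradov's method.

On $X^r$, the $r$ orbits can be sheared independently. We show that for large $r$ they cannot typically correlate with so few weights. Shearing as a source of cancellation goes back to Marcus [Ma] and Ratner [Ra]. The passage from a mean estimate to an individual orbit follows Venkatesh [Ve].

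### 1.5. Conventions and standard facts

Implied constants may depend on the spaces, the maps $u$ and $S$, and the integer parameters $D,r$ below. They never depend on the test functions or on averaging lengths.

Since $\operatorname{Ad}u_t$ is unipotent,
$$\|f\circ u_t\|\ll(1+|t|)^\kappa\|f\|,\qquad|f(u_tx)-f(u_{t'}x)|\ll|t-t'|\,\|f\|.\tag{2}$$
Similarly, if $S$ is affine of order $k$, then $S^n$ is $O((1+n)^k)$-Lipschitz for $n\geq 0$.

By the Jacobson–Morozov theorem there is a one-parameter subgroup $(b_\sigma)$ with $u_tb_\sigma=b_\sigma u_{e^\sigma t}$. Hence, uniformly in $t$ and $x$,
$$f(u_tb_\sigma x)=f(u_{e^\sigma t}x)+O(|\sigma|\,\|f\|).\tag{3}$$

Finally, convolve a bounded Lipschitz function $F$ on a homogeneous space with a bump function of radius $\rho\le1$. The result $F_\rho$ has the same integral, and
$$\|F-F_\rho\|_\infty\le\rho\|F\|,\qquad\|F_\rho\|_{C^j}\ll_j\rho^{-j}\|F\|.\tag{4}$$

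## 2. Products of orbits avoid small families of weights

Let $u$ act diagonally on $X^r$. For $\sigma\in\mathbb R^r$, put $b_\sigma=(b_{\sigma_1},\dots,b_{\sigma_r})$ and $|\sigma|=\max_i|\sigma_i|$.

**Proposition 2.1.** *Let $D\ge1$ be an integer, $r=5D+7$, and $c_0=\beta^2/(1000\kappa)$. Let $f$ be admissible and $\Phi(\mathbf x)=\prod_{i=1}^rf(x_i)$. If $\mathcal W$ consists of at most $BL^D$ sequences bounded by $1$, then*
$$\int_{X^r}\max_{w\in\mathcal W}\big|\mathbb E_{n<L}\,w(n)\Phi(u^n\mathbf x)\big|\,d\mu^r\ll_{B,D}L^{-c_0/D}.$$

Throughout this section, put
$$q=\lceil2(3r+2\kappa+1)/\beta\rceil.$$
We first show that a typical orbit is almost orthogonal to all of its moderately sheared copies at once.

**Lemma 2.2.** *For integers $K\ge2$ and $J\ge K^{q+3}$, put*
$$V_J(\mathbf x)=\sup_{K\le J|\sigma|\le K^2}\big|\mathbb E_{n<J}\,\Phi(u^n\mathbf x)\Phi(u^nb_\sigma\mathbf x)\big|.$$
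*Then $\int V_J\,d\mu^r\ll K^{-\beta}$.*

*Proof.* For $\tau\in\mathbb R^r$, let $\Phi_\tau(\mathbf x)=\prod_if(x_i)f(u_{\tau_i}x_i)$. By (2) and (M),
$$\|\Phi_\tau-\Phi_{\tau'}\|_\infty\ll|\tau-\tau'|,\qquad\Big|\int\Phi_\tau\,d\mu^r\Big|\ll(1+|\tau|)^{-\beta}.\tag{5}$$
Define
$$E(\mathbf x)=\sup_{|\tau|\le2K^2}\Big|\mathbb E_{t<K^q}\,\Phi_\tau(u^t\mathbf x)-\int\Phi_\tau\,d\mu^r\Big|.$$

Fix $|\tau|\le2K^2$. Each of the $r$ factors of $\Phi_\tau$ is bounded by $1$ and has norm $O(K^{2\kappa})$. Applying (M) in each coordinate gives
$$\int(\Phi_\tau\circ u^t)\,\Phi_\tau\,d\mu^r=\Big(\int\Phi_\tau\,d\mu^r\Big)^2+O\big(K^{4\kappa}(1+|t|)^{-\beta}\big).$$
So for fixed $\tau$, the deviation in the definition of $E$ has $L^2$ norm $O(K^{2\kappa-q\beta/2})$. The range of $\tau$ has a $K^{-1}$-net of size $O(K^{3r})$. By (5) and the choice of $q$,
$$\int E\,d\mu^r\ll K^{-1}+K^{3r+2\kappa-q\beta/2}\ll K^{-1}.\tag{6}$$

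Now let $K\le J|\sigma|\le K^2$, so that $|\sigma|\le K^{-q-1}$. Put $\tau_i(n)=(e^{\sigma_i}-1)n$. For $0\le n<J$ and $0\le t<K^q$,
$$\frac{Kn}{2J}\le|\tau(n)|\le2K^2,\qquad|\tau(n+t)-\tau(n)|\le\frac2K.$$
Use (3), shift $n$ to $n+t$, and then use (5). This gives
$$\begin{aligned}\mathbb E_{n<J}\,\Phi(u^n\mathbf x)\Phi(u^nb_\sigma\mathbf x)&=\mathbb E_{n<J}\,\Phi_{\tau(n)}(u^n\mathbf x)+O(K^{-1})\\&=\mathbb E_{n<J}\,\mathbb E_{t<K^q}\,\Phi_{\tau(n)}(u^{n+t}\mathbf x)+O(K^{-1}).\end{aligned}$$
Consequently,
$$V_J(\mathbf x)\ll\mathbb E_{n<J}\,E(u^n\mathbf x)+\mathbb E_{n<J}\Big(1+\frac{Kn}{2J}\Big)^{-\beta}+K^{-1}.$$
The middle term is $O(K^{-\beta})$. Integrate and apply (6). ∎

*Proof of Proposition 2.1.* We may assume that $L$ is large. Put
$$K=\lfloor L^{1/(4q+4)}\rfloor,\qquad\eta=K^{-\beta/3},\qquad\mathcal J=\{K^j:q+3\le j\le2q+2\}.$$
The set $\mathcal J$ has $q$ elements, each at most $L^{1/2}$. Also $L\ll K^{5q}$ and $\eta^{-2}\le K$.

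**Step 1: correlation at every scale.** Let $\mathcal W'$ consist of the sequences $n\mapsto\zeta w(t+n)$ with $w\in\mathcal W$, $0\le t<L$ and $\zeta^4=1$. Then
$$|\mathcal W'|\ll L^{D+1}\ll K^{5q(D+1)}.\tag{7}$$
For $w\in\mathcal W'$, define
$$\mathcal G_w=\big\{\mathbf x:\operatorname{Re}\mathbb E_{n<J}\,w(n)\Phi(u^n\mathbf x)\ge\eta\ \text{ for all }J\in\mathcal J\big\},$$
and let $\mathcal G=\bigcup_{w\in\mathcal W'}\mathcal G_w$.

We use the stopping-time argument from the maximal ergodic theorem. Fix $\mathbf x$, $w\in\mathcal W$ and $\zeta$. Starting at $t=0$, repeat the following until $t\ge L$.

- If $u^t\mathbf x\in\mathcal G$, advance by $1$.
- Otherwise, for some $J\in\mathcal J$ the average of $\operatorname{Re}\zeta w(n)\Phi(u^n\mathbf x)$ over $[t,t+J)$ is less than $\eta$. Advance by $J$.

We overshoot $L$ by at most $L^{1/2}$. Therefore
$$\operatorname{Re}\mathbb E_{n<L}\,\zeta w(n)\Phi(u^n\mathbf x)\le\eta+\mathbb E_{t<L}1_{\mathcal G}(u^t\mathbf x)+2L^{-1/2}.$$
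The right side does not depend on $w$ or $\zeta$. Hence the integral in the proposition is
$$\ll\eta+\mu^r(\mathcal G)+L^{-1/2}.\tag{8}$$

Let $\mathcal E$ be the set where $V_J>\eta^2/2$ for some $J\in\mathcal J$. Lemma 2.2 and Markov's inequality give $\mu^r(\mathcal E)\ll K^{-\beta}\eta^{-2}=\eta$. It remains to bound $\mu^r(\mathcal G\setminus\mathcal E)$.

**Step 2: few shears correlate with one weight.** Fix $w\in\mathcal W'$ and $\mathbf z\in X^r$. Put
$$\mathcal Q=[0,K^{-q-1}]^r,\qquad\Sigma=\{\sigma\in\mathcal Q:b_\sigma\mathbf z\in\mathcal G_w\setminus\mathcal E\}.$$
Let $J=K^j\in\mathcal J$. Suppose that $\sigma^{(1)},\dots,\sigma^{(R)}\in\Sigma$ lie in a cube of side $K^{2-j}$ and are pairwise at least $K^{1-j}$ apart. Consider the sequences $\phi_i(n)=\Phi(u^nb_{\sigma^{(i)}}\mathbf z)$ for $0\le n<J$.

For $i\ne i'$ we have $K\le J|\sigma^{(i)}-\sigma^{(i')}|\le K^2$. Since $b_{\sigma^{(i)}}\mathbf z\notin\mathcal E$, it follows that $|\mathbb E_{n<J}\phi_i\phi_{i'}|\le\eta^2/2$. On the other hand, $\operatorname{Re}\mathbb E_{n<J}w\phi_i\ge\eta$ for every $i$. By Cauchy–Schwarz,
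$$\eta^2R^2\le\mathbb E_{n<J}\Big(\sum_i\phi_i\Big)^2\le R+\frac{\eta^2R^2}2.$$
Thus $R\le2\eta^{-2}\le2K$.

Take a maximal separated subset. It follows that the part of $\Sigma$ in any cube of side $K^{2-j}$ is covered by $2^{r+1}K$ cubes of side $K^{1-j}$. Apply this successively for $j=q+3,\dots,2q+2$, starting from $\mathcal Q$. We find that $\Sigma$ is covered by $O(K^q)$ cubes of side $K^{-2q-1}$. Therefore
$$|\Sigma|/|\mathcal Q|\ll K^{-(r-1)q}.$$

**Step 3: conclusion.** Integrate the last bound over $\mathbf z$. Each $b_\sigma$ preserves $\mu^r$, so $\mu^r(\mathcal G_w\setminus\mathcal E)\ll K^{-(r-1)q}$. By (7) and $r=5D+7$,
$$\mu^r(\mathcal G\setminus\mathcal E)\ll K^{q(5D+6-r)}=K^{-q}\le\eta.$$
So (8) is $O(\eta)$. Finally, $r\le12D$ gives $q+1\le80\kappa D/\beta$, whence
$$\eta\ll L^{-\beta/(12q+12)}\le L^{-c_0/D}.\qquad∎$$

## 3. Induction on the derived length

Let $S$ be an affine map of $Y$. Call a probability measure $\lambda$ on $X\times Y$ a *$T$-joining* if its $X$-marginal is $\mu$ and
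$$\Big|\int F\circ(u\times S)\,d\lambda-\int F\,d\lambda\Big|\le\frac2T\|F\|_\infty$$
for all bounded Borel $F$. Nothing further is assumed about the $Y$-marginal. Put
$$\Delta(\lambda)=\sup\Big\{\Big|\int f(x)\psi(y)\,d\lambda\Big|:f\text{ admissible},\ \|\psi\|\le1\Big\}.$$

**Theorem 3.1.** *There is $C=C(\beta,\kappa)\ge1$ such that the following holds. Suppose $N$ has derived length $\ell$ and dimension at most $m$, where $m\ge 1$, and $S$ is affine of order $k$. Then, uniformly over $T\ge1$ and all $T$-joinings $\lambda$,*
$$\Delta(\lambda)\ll T^{-\delta},\qquad\delta=(Cm^4k^3)^{-\ell}.$$

If $\ell=0$, then $Y$ is a point and $\Delta(\lambda)=0$.

Suppose $\ell\ge1$, and let $A$ be the last nontrivial derived subgroup of $N$. It is connected, abelian, characteristic and rational. Hence
$$Y'=(N/A)/(\Lambda A/A)$$
is a nilmanifold of derived length $\ell-1$, and the fibres of the projection $\pi:Y\to Y'$ are the $A$-orbits. The map $S$ induces an affine map of order $k$ on $Y'$. A $T$-joining $\lambda$ projects to a $T$-joining $\lambda'$ on $X\times Y'$.

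Call $\psi$ a *fibrewise character* if for every $y\in Y$ there is a character $\chi_y$ of $A$ with
$$\psi(ay)=\chi_y(a)\psi(y)\qquad(a\in A).$$
The character may depend on $y$, since $A$ need not be central. We have $S^n(ay)=\alpha^n(a)S^ny$ and $\alpha(A)=A$. So every fibrewise character satisfies
$$\prod_{i=1}^r\psi\big(S^n(a_iy)\big)=\psi(S^ny)^{r-1}\,\psi\big(S^n(a_1\cdots a_r\,y)\big)\qquad(a_1,\dots,a_r\in A).\tag{9}$$

From now on, put
$$D=2m(k+2),\qquad r=5D+7.$$

**Lemma 3.2.** *Let $L\le T^{1/2}$ be a positive integer and $f$ admissible. Let $\psi$ be a fibrewise character with $|\psi|\le1$ and $\operatorname{Lip}\psi\le L$. Then every $T$-joining $\lambda$ satisfies*
$$\Big|\int f(x)\psi(y)\,d\lambda\Big|^r\ll L^{-c_0/D}+L^{D+\kappa}\Delta(\lambda').$$

*Proof.* Put $\rho=L^{-k-2}$. The Lipschitz bound for $S^n$ gives
$$|\psi(S^ny)-\psi(S^ny')|\ll L^{-1}\qquad\text{if }\operatorname{dist}(y,y')\ll\rho\text{ and }0\le n<L.\tag{10}$$

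**Conditioning on the base.** Choose points $y_j\in Y$ whose images form a maximal $\rho$-separated subset of $Y'$. There are $O(\rho^{-m})$ of them. Take a partition of unity $(\omega_j)$ on $Y'$, with $\omega_j$ supported within $2\rho$ of $\pi y_j$ and $\|\omega_j\|\ll\rho^{-1}$. Set
$$p_j=\int\omega_j(\pi y)\,d\lambda,\qquad d\lambda_j=p_j^{-1}\omega_j(\pi y)\,d\lambda,$$
omitting the indices with $p_j=0$. Let $\mu_j$ be the $X$-marginal of $\lambda_j$. For real bounded Lipschitz $F$ on $X$,
$$p_j\Big|\int F\,d\mu_j-\int F\,d\mu\Big|=\Big|\int\Big(F-\int F\,d\mu\Big)\otimes\omega_j\,d\lambda'\Big|\ll\rho^{-1}\|F\|\,\Delta(\lambda').\tag{11}$$

**Taking the $r$-th power.** Let $I=\int f(x)\psi(y)\,d\lambda$ and
$$I_j(n)=\int f(u^nx)\psi(S^ny)\,d\lambda_j.$$
Almost invariance gives $I=\sum_jp_jI_j(n)+O(L^{-1})$ for $0\le n<L$. By Jensen's inequality,
$$|I|^r\ll\sum_jp_j\,\mathbb E_{n<L}|I_j(n)|^r+L^{-1}.\tag{12}$$
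Choose $\epsilon_j(n)$ of modulus $1$ with $|I_j(n)|^r=\epsilon_j(n)I_j(n)^r$. With $\Phi$ as in Proposition 2.1,
$$\mathbb E_{n<L}|I_j(n)|^r=\int\mathbb E_{n<L}\Big[\epsilon_j(n)\prod_{i=1}^r\psi(S^nz_i)\Big]\Phi(u^n\mathbf x)\ \prod_{i=1}^r d\lambda_j(x_i,z_i).\tag{13}$$

**Counting the weights.** Fix a $\rho$-net $Z\subset Y$ with $|Z|\ll\rho^{-m}$. Let $\mathcal W$ consist of the sequences
$$w_{j,z}(n)=\epsilon_j(n)\,\psi(S^ny_j)^{r-1}\psi(S^nz),$$
for all $j$ and all $z\in Z$. Then $|\mathcal W|\ll\rho^{-2m}=L^D$.

In (13), each $\pi z_i$ lies within $2\rho$ of $\pi y_j$. Thus $\operatorname{dist}(z_i,a_iy_j)\ll\rho$ for some $a_i\in A$. Pick $z\in Z$ within $\rho$ of $a_1\cdots a_ry_j$. By (9) and (10), the bracket in (13) equals $w_{j,z}(n)+O(L^{-1})$ for all $0\le n<L$. Consequently,
$$\mathbb E_{n<L}|I_j(n)|^r\le\int M\,d\mu_j^r+O(L^{-1}),\tag{14}$$
where
$$M(\mathbf x)=\max_{w\in\mathcal W}\big|\mathbb E_{n<L}\,w(n)\Phi(u^n\mathbf x)\big|.$$

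**Returning to Haar measure.** The function $M$ is bounded by $1$. By (2), it is $O(L^\kappa)$-Lipschitz in each variable. Replace $\mu_j$ by $\mu$ one coordinate at a time using (11), and then sum over $j$:
$$\sum_jp_j\int M\,d\mu_j^r\le\int M\,d\mu^r+O\big(L^\kappa\rho^{-m-1}\Delta(\lambda')\big).$$
Here $\rho^{-m-1}\le L^D$, and Proposition 2.1 gives $\int M\,d\mu^r\ll L^{-c_0/D}$. Combining this with (12) and (14) proves the lemma. ∎

*Proof of Theorem 3.1.* By induction, $\Delta(\lambda')\ll T^{-\delta'}$ with $\delta'=(Cm^4k^3)^{-(\ell-1)}$. Take
$$L=\lfloor T^{\delta'/(D+\kappa+1)}\rfloor.$$
Lemma 3.2 then bounds the correlation with each fibrewise character allowed there by $O(L^{-c_0/(Dr)})$.

It remains to decompose a general $\psi$ with $\|\psi\|\le1$. Cover $Y'$ by finitely many open sets $V$ admitting smooth maps $\varsigma:V\to N$ with $\pi(\varsigma(v)\Lambda)=v$. Then
$$(v,a)\longmapsto\varsigma(v)a\Lambda$$
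identifies $V\times A/(A\cap\Lambda)$ with $\pi^{-1}V$. Using a fixed smooth partition of unity, we may assume that $\psi$ is supported over a fixed compact subset of one such $V$.

Take the Fejér mean of order $Q$ in the torus variable $a$. It approximates $\psi$ uniformly to within $O(Q^{-1}\log(2Q))=O(Q^{-1/2})$. It is a sum of $O(Q^m)$ functions $\phi(v)e(\xi\cdot a)$, where $|\xi|\le Q$ and $\phi$ is compactly supported with $\|\phi\|\ll1$.

Extended by zero to $Y$, each of these functions has supremum $O(1)$ and Lipschitz constant $O(Q)$. Each is a fibrewise character, because
$$a'\varsigma(v)a\Lambda=\varsigma(v)\big(\varsigma(v)^{-1}a'\varsigma(v)\big)a\Lambda\qquad(a'\in A).$$
So for $Q\le L$,
$$\Delta(\lambda)\ll Q^{-1/2}+Q^mL^{-c_0/(Dr)}.$$
Choosing $Q=\lceil L^{c_0/(2mDr)}\rceil$ gives $\Delta(\lambda)\ll T^{-\delta''}$, where
$$\delta''=\frac{c_0\,\delta'}{4mDr(D+\kappa+1)}.$$
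Since $D\le6mk$ and $r\le12D$, we have $\delta''\ge\delta'/(Cm^4k^3)$ for a suitable $C=C(\beta,\kappa)$. ∎

## 4. Proofs of Theorems A and B and Corollary C

In this section $C$ may increase from line to line.

### 4.1. Theorem B(1)

Choose Borel maps $y:X\to Y$ and $\theta:X\to\mathbb R/\mathbb Z$ such that
$$\mathbb E_{n<T}\,f(u^nx)\,e(\theta(x))\,\psi(S^ny(x))\ge W_T(x)-1/T.$$
This is possible with $y$ taking values in a countable dense set.

Let $x$ have law $\mu$, and let $n$ be independent and uniform on $\{0,\dots,T-1\}$. The law of
$$\big(u^nx,\ S^ny(x),\ \theta(x)\big)$$
is a $T$-joining for the map $S\times\mathrm{id}$ of $Y\times\mathbb R/\mathbb Z$. This map is affine of order $k$, and the nilmanifold has dimension $d+1$ and derived length $\ell$. Apply Theorem 3.1 to the function $\psi(y)e(\theta)$. ∎

### 4.2. Theorem B(3)

Let $Y$ be the space of real polynomials of degree at most $k$, modulo those that are integer-valued on $\mathbb Z$. This is a torus of dimension $k+1$. Let $S$ be the shift $P\mapsto P(\cdot+1)$, which is affine of order $k$. Let $\psi(P)=e(P(0))$.

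Form the joining of §4.1. The function $\psi(P)e(\theta)$ is already a character. The base $Y'$ is a point, so $\Delta(\lambda')=0$. Apply Lemma 3.2 with $m=k+2$ and $L=\lfloor T^{1/2}\rfloor$. It gives
$$\int W_T\,d\mu\ll T^{-c_0/(2Dr)},\qquad Dr\le12D^2=48(k+2)^4.\qquad∎$$

### 4.3. Theorem B(2), first exponent

We use the standard lifting of polynomial sequences [GTZ, Appendix C]. Under pointwise multiplication, they form a connected, simply connected nilpotent Lie group $\mathcal P$. Its Lie algebra consists of the polynomials $\sum_{i=0}^kn^iv_i$ with $v_i\in\operatorname{Lie}N_i$. The $\Lambda$-valued sequences form a lattice $\mathcal P_\Lambda$.

Thus $\dim\mathcal P\le d(k+1)$. The group $\mathcal P$ lies in $N^{\mathbb Z}$ and contains the constants, so its derived length is $\ell$. The shift $S$ is affine of order $k$ on $\mathcal P/\mathcal P_\Lambda$.

The function $\Psi(p\mathcal P_\Lambda)=\psi(p(0)\Lambda)$ has norm $O(1)$, and $\Psi(S^n(p\mathcal P_\Lambda))=\psi(p(n)\Lambda)$. Part (1) now gives the exponent $(Cd^4k^7)^{-\ell}$. ∎

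### 4.4. Theorem B(2), second exponent

We use the differencing construction of Green and Tao [GT, §7], in the form given in [EZ, §§2–3].

> Let $Y$ be a filtered nilmanifold of degree $k\ge1$ and dimension at most $d$. There is a filtered nilmanifold $\widetilde Y=\widetilde N/\widetilde\Lambda$ of degree $k-1$ and dimension at most $2d$ with the following property. If $\psi$ transforms by a character under $N_k$, $p$ is a polynomial sequence and $h\in\mathbb Z$, then
> $$\psi(p(n+h)\Lambda)\overline{\psi(p(n)\Lambda)}=\tilde\psi(\tilde p(n)\widetilde\Lambda)$$
> for a polynomial sequence $\tilde p$. The function $\tilde\psi$ is obtained from $\psi(g\,\cdot)\otimes\overline{\psi(g'\,\cdot)}$, with $g,g'$ in a fixed compact set, by restricting to a fixed subnilmanifold of $Y^2$ and passing to a quotient.

In particular, $\|\tilde\psi\|_{C^j}\ll_j\|\psi\|_{C^j}^2$ for every $j$.

Put $j=(2^{k+1}-2)d$ and $\delta_k=(\beta/(2\kappa+2))^{k+1}$. We claim that, for $Y$ of degree $k$ and dimension at most $d$,
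$$\int\sup_{p,\ \|\psi\|_{C^j}\le1}\big|\mathbb E_{n<T}\,f(u^nx)\psi(p(n)\Lambda)\big|\,d\mu\ll T^{-\delta_k}.\tag{15}$$
For $k=0$ the nilmanifold is a point, and (M) bounds the $L^2$ norm of the average by $O(T^{-\beta/2})$.

Let $k\ge1$. Expand $\psi=\sum_\xi\psi_\xi$ in characters of the central torus $N_k/(N_k\cap\Lambda)$. Integration by parts gives
$$\|\psi_\xi\|_{C^{j-2d}}\ll(1+|\xi|)^{-2d},$$
which is summable over $\xi$. So it suffices to take the supremum in (15) over those $\psi$ that transform by a character and satisfy $\|\psi\|_{C^{j-2d}}\le1$. Note that $j-2d=(2^k-2)\cdot2d$ is the smoothness required by the claim for $\widetilde Y$.

For a bounded sequence $\phi$, van der Corput's inequality reads
$$|\mathbb E_{n<T}\phi(n)|^2\ll\mathbb E_{h<L}\big|\mathbb E_{n<T}\,\phi(n+h)\overline{\phi(n)}\big|+L/T.$$
For $0\le h<L$, the function $f\cdot(f\circ u^h)$ is the sum of a constant $O((1+h)^{-\beta})$ and a mean-zero function of norm $O(L^\kappa)$. By Cauchy–Schwarz and induction, the square of the left side of (15) is
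$$\ll L^{-\beta}+L^\kappa T^{-\delta_{k-1}}+L/T.$$
The choice $L=\lfloor T^{\delta_{k-1}/(\kappa+1)}\rfloor$ proves (15).

For Lipschitz $\psi$, (4) and (15) give $\int W_T\,d\mu\ll\rho+\rho^{-j}T^{-\delta_k}$. Optimizing $\rho$ gives the exponent $\delta_k/(j+1)\ge C^{-k}d^{-1}$. This completes the proof of Theorem B. ∎

### 4.5. Transfer to individual orbits

Let $H$ be any closed subgroup of $G$ containing $u$. Call a probability measure $\nu$ on $H$ *$\varepsilon$-good at $x$* if
$$\Big|\int F(hx)\,d\nu-\int F\,d\mu\Big|\le\varepsilon\|F\|,\qquad\Big|\int\big(\phi(uh)-\phi(h)\big)\,d\nu\Big|\le\varepsilon\|\phi\|_\infty$$
for all bounded Lipschitz $F$ on $X$ and all bounded Borel $\phi$ on $H$.

**Lemma 4.1.** *Let $f$, $\mathcal W$ and $\delta$ be as in Theorem B. Let $\omega:H\to\mathbb C$ be Borel, with $(\omega(u^nh))_n\in\mathcal W$ for every $h$. If $\nu$ is $\varepsilon$-good at $x$, with $0<\varepsilon\le1$, then*
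$$\Big|\int\omega(h)f(hx)\,d\nu\Big|\ll\varepsilon^{\delta/(\kappa+1)}.$$

*Proof.* Replace $h$ by $u^nh$ and average over $n<T$. This bounds the left side by $\int W_T(hx)\,d\nu+T\varepsilon$. By (2), $\|W_T\|\ll T^\kappa$. Theorem B therefore gives the bound $O(T^{-\delta}+T^\kappa\varepsilon)$. Take $T=\lfloor\varepsilon^{-1/(\kappa+1)}\rfloor$. ∎

*Proof of Theorem A.* By linearity, we may assume that $f$ is admissible and $\|\psi\|\le1$. Let $\nu$ be normalized Haar measure on $B_R$.

By (E) and (4), $\nu$ satisfies the first goodness condition with $\varepsilon\ll|B_R|^{-\gamma_0/(K_0+1)}$. For the second, put $h_R=g_{-\log R}ug_{\log R}$. Then
$$\frac{|uB_R\triangle B_R|}{|B_R|}=\frac{|h_RB_1\triangle B_1|}{|B_1|}\ll\operatorname{dist}(h_R,1),$$
and the right side decays like a power of $R$. The volume $|B_R|$ is a constant times a positive power of $R$. Hence $\nu$ is $O(|B_R|^{-\gamma_2})$-good at $x$, with $\gamma_2>0$ independent of $Y$.

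Apply Lemma 4.1 to $\omega(h)=\psi(\iota(h)y)$. Translation by $\iota(u)$ is affine of order $s$, so Theorem B(1) gives the first exponent. Its orbits are also polynomial sequences for the lower central series, so Theorem B(2) with $k=s$ gives the second. The factor $\gamma_2/(\kappa+1)$ is absorbed into $C$. ∎

*Proof of Corollary C.* On a compact quotient, the orbits of the time-one horocycle map equidistribute at a polynomial rate, uniformly in the starting point. This is due to Venkatesh [Ve], building on Burger [Bu]; see also [FFT]. By (4), the uniform measure on $\{u^n:0\le n<T\}$ is $O(T^{-c'})$-good at every $x$, for some $c'>0$. Apply Lemma 4.1 with $H=\{u^n:n\in\mathbb Z\}$ and Theorem B(3). ∎

## 5. Proof of Theorem D

The Heisenberg nilmanifold is a principal circle bundle $\pi:Y\to\mathbb T^{d-1}$. Choose a badly approximable vector $\vartheta\in\mathbb R^{d-2}$, so that
$$\operatorname{dist}(n\vartheta,\mathbb Z^{d-2})\gg|n|^{-1/(d-2)}\qquad(n\in\mathbb Z\setminus\{0\}).$$
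Put $\omega=(1,\vartheta)$, and let $(v_t)$ be a one-parameter subgroup of $N$ projecting to $t\omega$. We claim that for $R\ge1$ and $t,t'\in[-R,R]$,
$$\operatorname{dist}_{\mathbb T^{d-1}}(t\omega,t'\omega)\gg R^{-1/(d-2)}\min(1,|t-t'|).\tag{16}$$
If $|t-t'|\le1/2$, this follows from the first coordinate. Otherwise, let $\varepsilon$ be the left side. Then $t-t'$ is within $O(\varepsilon)$ of a nonzero integer $n=O(R)$, and $\operatorname{dist}(n\vartheta,\mathbb Z^{d-2})\ll\varepsilon$. This proves (16).

Let $\mathcal B$ be the Banach space of Lipschitz functions on $Y$ that transform by the standard character of the central circle. Local trivializations and a partition of unity give finitely many $\theta_j\in\mathcal B$ with $\sum_j|\theta_j|^2=1$.

Each function $t\mapsto f(u_tx)\overline{\theta_j(v_t\Lambda)}$ is bounded and Lipschitz on $\mathbb R$. By (16) and the Lipschitz extension theorem, there are functions $\phi_j$ on $\mathbb T^{d-1}$ with
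$$\|\phi_j\|\ll R^{1/(d-2)},\qquad\phi_j(t\omega)=f(u_tx)\overline{\theta_j(v_t\Lambda)}\quad(|t|\le R).$$
Put $\psi_R=\sum_j(\phi_j\circ\pi)\theta_j\in\mathcal B$. Then $\|\psi_R\|\ll R^{1/(d-2)}$, and $\psi_R(v_t\Lambda)=f(u_tx)$ for $|t|\le R$.

Consider the linear functionals
$$\mathcal L_R(\psi)=\frac1{2R}\int_{-R}^Rf(u_tx)\psi(v_t\Lambda)\,dt$$
on $\mathcal B$. By equidistribution, $\mathcal L_R(\psi_R)\to\int f^2\,d\mu>0$. Hence $\|\mathcal L_R\|\gg R^{-1/(d-2)}$ for large $R$.

If $\gamma>1/(d-2)$, the norms of $R^\gamma\mathcal L_R$ are therefore unbounded. The uniform boundedness principle gives $\psi\in\mathcal B$ with $\limsup_{R\to\infty}R^\gamma|\mathcal L_R(\psi)|=\infty$. After normalizing $\|\psi\|_\infty=1$, this is the required nilcharacter. ∎
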